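\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\numberwithin{equation}{section}

\title{Negative divisors on 2-Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify Fano manifolds with nef second Chern character that contain a
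divisor with ample conormal bundle. We deduce that, in any dimension, a 2-Fano
manifold has no divisorial contraction to a point, has no morphism onto a curve,
and is not a blow-up with smooth center of codimension at least three.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A smooth complex projective variety $X$ is Fano when $c_1(X)$ is ample. This
positivity forces $X$ to be rationally connected, and so families of Fano
manifolds over curves have sections (\cite{GHS}). Looking for a condition that
would play a similar role over surfaces, de Jong and Starr proposed in
\cite{dJS1} and \cite{dJS2} to ask also for positivity of
$$
\ch_2(X)=\tfrac12 c_1(X)^2-c_2(X).
$$
We call a Fano manifold $X$ of dimension $n\geq 2$ \emph{2-Fano} if
$\ch_2(X)\cdot S>0$ for every surface $S\subset X$, and \emph{weakly 2-Fano} if
$\ch_2(X)\cdot S\geq 0$ for every such $S$. Some authors require strict
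positivity on the closed cone of surfaces. Their 2-Fano manifolds are 2-Fano in
our sense, so our results apply to them as well.

The known 2-Fano manifolds (see \cite{dJS1}, \cite{AC12}, \cite{AC13} and
\cite{ABC}) all have Picard number one, and it is not known whether this is
always the case. An example with higher Picard number would have a nontrivial
extremal contraction. This leads to the following.

\begin{question}\label{ques}
Which contractions can a 2-Fano manifold have? In particular, can it contract a
divisor to a point, or be obtained by blowing up another manifold?
\end{question}

De Jong and Starr showed in \cite{dJS1} that projective bundles over Fano
manifolds of positive dimension are never 2-Fano, and they computed the second
Chern character of a blow-up. Araujo and Castravet proved in \cite{AC13} that
2-Fano threefolds have Picard number one, by going through the list of Mori and
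Mukai. In \cite{Schrack}, Schrack excluded extremal contractions of relative
dimension one. He also proved that an extremal contraction of a 2-Fano
\emph{fourfold} with Picard number at least two is not of fiber type, and does
not send a divisor to a point. Divisorial contractions of toric 2-Fano
manifolds were studied by Nobili in \cite{Nobili}.

Here we settle the case of divisors contracted to points in every dimension,
and the case of blow-ups in every codimension other than two.

\begin{thm}\label{thm:strict}
Let $X$ be a 2-Fano manifold.
\begin{enumerate}
\item No birational extremal contraction of $X$ sends a divisor to a point.
More generally, if all the curves in some prime divisor of $X$ are numerically
proportional in $X$, then $\rho(X)=1$.
\item $X$ is not the blow-up of a smooth projective variety along a smooth
subvariety of codimension at least $3$.
\item Every morphism from $X$ to a curve is constant.
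\end{enumerate}
\end{thm}

These statements will be deduced from a classification result. We say that a
nonzero effective divisor $D$ on $X$ is \emph{negative} if $\cO_X(-D)$
restricts to an ample line bundle on $\Supp D$. We allow $D$ to be singular,
reducible and nonreduced, and we make no assumption on its Picard number.

\begin{thm}\label{thm:main}
Let $X$ be a weakly 2-Fano manifold containing a negative divisor $D$. Then
$X\cong \PP_Y(\cO\oplus L)$, where $Y$ is a Fano manifold and $L$ is a line
bundle on $Y$ such that:
\begin{itemize}
\item $L$ and $-K_Y-L$ are ample; and
\item $\ch_2(Y)+\frac12 c_1(L)^2$ is nonnegative on every surface in $Y$.
\end{itemize}
Moreover, $D$ is a multiple of the section with normal bundle $L^{-1}$.
Conversely, every such $\PP^1$-bundle is weakly 2-Fano, and none is 2-Fano.
\end{thm}

We do not prove that 2-Fano manifolds have Picard number one. Our results say
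nothing about small contractions, and blow-ups with center of codimension two
are restricted in Proposition~\ref{prop:codim2}, but not excluded.

The proof of Theorem~\ref{thm:main} starts with an extremal ray on which $D$ is
positive. Its contraction has fibers of dimension at most one, a device used in
\cite{BCW}, \cite{Tsukioka} and \cite{CD}. If it is a conic bundle, we are
essentially done. If it is a blow-up, we do not pass to its target, where the
hypothesis on $\ch_2$ may be lost. Instead we stay on $X$, and use $\ch_2$ to
show that the exceptional divisor can be added to $D$ so as to produce a larger
negative divisor. This can happen only finitely many times.

Section~\ref{sec:contractions} collects the results from Mori theory that we
need, and Section~\ref{sec:examples} describes the manifolds that occur in
Theorem~\ref{thm:main}. In Section~\ref{sec:computations} we evaluate $\ch_2$
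on ruled surfaces inside exceptional divisors. In Section~\ref{sec:conics} we
show that conics covering a weakly 2-Fano manifold never break.
Theorems~\ref{thm:main} and \ref{thm:strict} are then proved in
Sections~\ref{sec:main} and \ref{sec:strict}.

\medskip

\noindent{\bf Notation.}
We work over the complex numbers, and $n$ always stands for $\dim X$. Curves
and surfaces in a variety are irreducible and projective. The points of
$\PP(\cE)$ are the one-dimensional quotients of the fibers of $\cE$. If
$f:S\to X$ is a morphism from a projective surface and $\alpha$ is a class of
codimension two on $X$, we write $\alpha\cdot S$ for the degree of $f^*\alpha$.

\section{Contractions of Fano manifolds}\label{sec:contractions}

A \emph{Mori contraction} of a smooth quasi-projective variety $U$ is a
projective morphism $\varphi:U\to U'$ with connected fibers onto a normal
variety, such that $-K_U$ is $\varphi$-ample. The next theorem is due to Ando
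and Wi\'sniewski (\cite{Ando}, \cite[Theorem 1.2]{Wis}). For the
quasi-projective version, see \cite[Theorem 4.1]{AW} or
\cite[Theorem 2.1]{Cas}.

\begin{thm}\label{thm:AW}
Let $\varphi:U\to U'$ be a Mori contraction that is not an isomorphism and has
fibers of dimension at most one. Then $U'$ is smooth, and $\varphi$ is either a
conic bundle or the blow-up of a smooth subvariety of codimension two.
\end{thm}

We give a name to the exceptional divisors that appear in the second case.

\begin{defn}
A \emph{scroll} in a smooth projective variety $X$ is a smooth prime divisor
$G\subset X$ together with a $\PP^1$-bundle $\pi:G\to W$ whose fibers $g$
satisfy $G\cdot g=-1$. These fibers are the \emph{rulings} of $G$. By
adjunction, $-K_X\cdot g=1$.
\end{defn}

We need a cone theorem for the curves inside a negative divisor.

\begin{lemma}\label{lem:cone}
Let $D$ be a negative divisor on a Fano manifold $X$. There are finitely many
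curves $C_1,\dots,C_s\subset\Supp D$ with the following properties.
\begin{enumerate}
\item A $\QQ$-divisor $A$ on $X$ is ample on $\Supp D$ if and only if
$A\cdot C_i>0$ for every $i$.
\item Each $C_i$ satisfies one of these conditions:
\begin{itemize}
\item[(a)] $C_i$ lies in a subvariety $F\subset\Supp D$ with $\dim F\geq2$, all
of whose curves are numerically proportional in $X$; or
\item[(b)] $C_i$ is a ruling of a scroll contained in $\Supp D$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat the connected components of $\Supp D$ separately, so assume that
$\Supp D$ is connected. The conormal bundle of $D$ is ample. By the theorems of
Grauert and Artin (\cite{Grauert}, \cite[Sections 6 and 7]{Artin}), there is a
proper birational morphism $X\to X_0$ onto a normal algebraic space that sends
$\Supp D$ to a point $x_0$ and is an isomorphism elsewhere.

Choose an \'etale morphism $V\to X_0$ from an affine variety having exactly one
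point over $x_0$, and set $U=X\times_{X_0}V$. Then $U$ is \'etale over $X$, and
$-K_U$ is ample over $V$. So $U\to V$ is a birational Mori contraction, and its
only fiber of positive dimension is $\Supp D$.

By the relative cone theorem (\cite[Theorem 3.25]{KM}), $\NE(U/V)$ is spanned
by finitely many extremal rays $R_i$, and each of them has a birational
contraction $\varphi_i$ over $V$. If a fiber of $\varphi_i$ has a component $F$
of dimension at least two, we let $C_i$ be any curve in $F$. Otherwise, by
Theorem~\ref{thm:AW}, $\varphi_i$ contracts the rulings of a scroll contained
in $\Supp D$, and we let $C_i$ be one of them. This gives (2). Since $C_i$
spans $R_i$, (1) follows from the relative version of Kleiman's criterion.
\end{proof}

\section{Basic examples}\label{sec:examples}

\subsection{Surfaces}\label{surfaces}
By Noether's formula, a del Pezzo surface $X$ has
$\ch_2(X)=\frac32(K_X^2-8)$. Hence $\PP^2$ is the only 2-Fano surface, and the
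remaining weakly 2-Fano surfaces are $\PP^1\times\PP^1$ and
$\PP_{\PP^1}(\cO\oplus\cO(1))$. The only negative divisors on these three
surfaces are the multiples of the $(-1)$-curve on the last one. So
Theorems~\ref{thm:strict} and \ref{thm:main} hold for $n=2$.

The Fano hypothesis is needed already here. The degree of $\ch_2$ on a surface
is $\frac32$ times the signature. So a surface of signature at least two still
has $\ch_2>0$ after blowing up a point.

\subsection{Smooth $\PP^1$-fibrations}\label{fibrations}
Let $\varphi:X\to Y$ be a smooth morphism with fibers $\PP^1$. Let $B$ be the
normalization of a curve in $Y$, and set $S=X\times_YB$. The pullback of $T_X$
to $S$ is an extension of a bundle coming from $B$ by $T_{S/B}$. Therefore
$$
\ch_2(X)\cdot S=\tfrac12K_{S/B}^2=0,
$$
and $X$ is not 2-Fano.

\subsection{Split $\PP^1$-bundles}\label{split}
The following examples are from \cite[Section 3]{dJS1}. Let $L$ be an ample
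line bundle on a smooth projective variety $Y$. Consider
$\varphi:X=\PP_Y(\cO\oplus L)\to Y$, with tautological class $\xi$. The section
$E$ given by the quotient $\cO$ has normal bundle $L^{-1}$, so it is a negative
divisor. We have
$$
-K_X=2\xi+\varphi^*(-K_Y-L),\qquad
\ch_2(X)=\varphi^*\big(\ch_2(Y)+\tfrac12c_1(L)^2\big).
$$
The class $\xi$ is nef, $\varphi$-ample, and trivial on $E$. It follows that
$X$ is weakly 2-Fano exactly when $-K_Y-L$ is ample and
$\ch_2(Y)+\frac12c_1(L)^2$ is nonnegative on surfaces. Together with
\ref{fibrations}, this proves the last sentence of Theorem~\ref{thm:main}.

\section{Computations on exceptional divisors}\label{sec:computations}

Throughout this section $X$ is a smooth projective variety, and $E\subset X$ is
a smooth prime divisor of the form
$$
\pi:E=\PP_Z(N^*)\to Z,\qquad \cO_X(-E)_{|E}\cong\cO_E(1),
$$
where $N$ is a vector bundle of rank $c\geq2$ on a smooth projective variety
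$Z$. We set $\xi=c_1(\cO_E(1))$. The exceptional divisor of a blow-up with
center $Z$ and normal bundle $N$ has this form. So does a scroll $G$, with
$c=2$ and $N^*=\pi_*\cO_G(-G)$.

\subsection{Ruled surfaces}
Our first lemma can also be read off from the blow-up formula
\cite[Lemma 5.1]{dJS1}. For threefolds it appears in \cite[Section 4]{AC13}.

\begin{lemma}\label{lem:ruled}
Let $\nu:B\to Z$ be a nonconstant morphism from a smooth projective curve, and
$V\subset\nu^*N$ a subbundle of rank two. Then the ruled surface
$S=\PP_B(V^*)$ is finite over its image in $E$, and
$$
\ch_2(X)\cdot S=\deg\nu^*N-\frac{c+1}{2}\deg V.
$$
In particular, if $c=2$, then
$\ch_2(X)\cdot S=-\frac12\deg\nu^*N=\frac12E^2\cdot S$.
\end{lemma}

\begin{proof}
The normal bundle sequence and the relative Euler sequence give
$$
\ch_2(X)_{|E}=\pi^*\big(\ch_2(Z)+\ch_2(N)\big)+\pi^*c_1(N)\cdot\xi
+\frac{c+1}{2}\xi^2 .
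$$
The first term vanishes on $S$, the second has degree $\deg\nu^*N$, and
$\xi^2\cdot S=-\deg V$.
\end{proof}

\subsection{Centers of codimension at least three}

\begin{prop}\label{prop:ample}
If $X$ is 2-Fano and $c\geq3$, then $E$ is a negative divisor.
\end{prop}

\begin{proof}
We first prove that $\xi$ is nef. Let $\nu:B\to Z$ be as in
Lemma~\ref{lem:ruled}. Set $d=\deg\nu^*N$, and let $\mu$ be the largest slope
of a nonzero subbundle of $\nu^*N$, so that $d\leq c\mu$. It is enough to show
that $\mu\leq0$.

We use the following fact (\cite[Theorem 6.7]{dJS1}). Given a vector bundle of
slope $\lambda$ on $B$ and $\epsilon>0$, its pullback to a suitable finite
cover of $B$ has a line subbundle of degree $>\lambda-\epsilon$. Here, and in
the next paragraph, degrees on a cover are divided by the degree of the cover.

After passing to a cover, we find a line subbundle $A\subset\nu^*N$ of degree
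$a>\mu-\epsilon$, and then a line subbundle of $\nu^*N/A$ of degree
$b>\frac{d-a}{c-1}-\epsilon$. Let $V\subset \nu^*N$ be the preimage of the
latter. Lemma~\ref{lem:ruled} gives $(c+1)(a+b)\leq2d$, and hence
$$
(c+1)(c-2)\,a<(c-3)\,d+(c^2-1)\,\epsilon .
$$
We let $\epsilon$ tend to zero and use $c\geq3$ to get
$$
(c+1)(c-2)\,\mu\leq(c-3)\,d\leq c(c-3)\,\mu .
$$
Thus $(2c-2)\mu\leq0$, and $\xi$ is nef.

It follows that $-K_E=-K_{X|E}+\xi$ is ample. So $\NE(E)$ is spanned by
finitely many rational curves, and it remains to check that $\xi\cdot C>0$ for
every rational curve $C\subset E$. This is clear if $\pi(C)$ is a point.
Otherwise $C$ induces a nonconstant morphism $\nu:\PP^1\to Z$. Write
$\nu^*N=\bigoplus\cO(a_i)$ with $a_1\geq\dots\geq a_c$, and apply
Lemma~\ref{lem:ruled} to $V=\cO(a_1)\oplus\cO(a_2)$:
$$
(c+1)(a_1+a_2)<2\sum a_i\leq2a_1+2(c-1)a_2 .
$$
Hence $(c-1)a_1<(c-3)a_2\leq(c-3)a_1$. We conclude that
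$\xi\cdot C\geq-a_1>0$.
\end{proof}

\subsection{Scrolls}

\begin{lemma}\label{lem:scroll}
Let $\pi:G\to W$ be a scroll in $X$ with ruling $g$. Let $D$ be a divisor on
$X$, set $m=D\cdot g$, and write $-(D+mG)_{|G}=\pi^*M$. If $B$ is the
normalization of a curve in $W$ and $S=G\times_WB$, then
\begin{align}
D\cdot(D+2mG)\cdot S&=-2m^2\ch_2(X)\cdot S,\label{eq:one}\\
2m\,(M\cdot B)&=2m^2\ch_2(X)\cdot S-D^2\cdot S.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
We have $(D+mG)^2\cdot S=0$, and $G^2\cdot S=2\ch_2(X)\cdot S$ by
Lemma~\ref{lem:ruled}. This gives \eqref{eq:one}. To get \eqref{eq:two}, add
$D^2\cdot S$ to both sides of \eqref{eq:one} and note that
$D\cdot(D+mG)\cdot S=-m\,(M\cdot B)$.
\end{proof}

\begin{cor}\label{cor:M}
In the setting of Lemma~\ref{lem:scroll}, suppose that $X$ is weakly 2-Fano,
$D$ is a negative divisor, and $m>0$. Then $M$ is ample.
\end{cor}

\begin{proof}
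Fix an ample divisor $H$ on $W$, and choose $\epsilon>0$ such that
$-D-\epsilon\pi^*H$ is nef on $G\cap\Supp D$. No ruling lies in $\Supp D$,
because $m>0$. So $D$ pulls back to an effective divisor on $S$, of degree $m$
over $B$, and therefore
$$
-D^2\cdot S\geq\epsilon m\,(H\cdot B).
$$
By \eqref{eq:two}, $M-\frac{\epsilon}{2}H$ is nef.
\end{proof}

\section{Families of conics on weakly 2-Fano manifolds}\label{sec:conics}

Let $X$ be a Fano manifold. By a \emph{conic} on $X$ we mean an unpointed
stable map of genus zero whose class $\beta$ satisfies $-K_X\cdot\beta=2$. A
contracted component of its domain would have at least three branches attached
to it, each of positive degree. So no component is contracted, and there are at
most two components. We say that the conic is \emph{broken} if there are two.

We recall two standard facts on the proper Deligne--Mumford stack
$\overline{\cM}_{0,0}(X,\beta)$ (see \cite{FP} and \cite[II.1]{Kollar}). Each
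irreducible component has dimension at least $-K_X\cdot\beta+n-3=n-1$, and the
locus of broken conics is locally defined by one equation.

\subsection{Covering families}

\begin{prop}\label{prop:conics}
Let $X$ be a weakly 2-Fano manifold, and
$\cM\subset\overline{\cM}_{0,0}(X,\beta)$ an irreducible closed substack
parametrizing conics. Suppose that these conics cover $X$, and that the general
one is not broken. Then none of them is broken.
\end{prop}

\begin{proof}
A general member $f:\PP^1\to X$ of $\cM$ is free (\cite[II.3.11]{Kollar}). So
$f^*T_X$ is nef of degree two, and receives a nonzero map from
$T_{\PP^1}=\cO(2)$. Thus $f$ is an immersion with trivial normal bundle.

Suppose that $\cM$ has a broken member. Join it to a general member by a curve
in the coarse moduli space, and pass to a finite cover. We get a family of
conics $\cC\to B$, $\cC\to X$, over a smooth projective curve $B$, having both
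as fibers. The surface $\cC$ has at worst singularities of type $A$. Let $S$ be
its minimal resolution, and $h:S\to X$ the induced morphism.

Consider the natural map
$$
h^*\Omega_X\to\Omega_S\to\cO_S(K_{S/B}).
$$
It is surjective along a general fiber of $S\to B$. It is also surjective at
the generic point of each component of each fiber of $\cC\to B$, since these
components are reduced and are not contracted in $X$. So there is an exact
sequence
$$
0\to\cK\to h^*\Omega_X\to I\otimes\cO_S(K_{S/B}-\Theta)\to0,
$$
where $I$ is an ideal sheaf of finite colength and $\Theta$ is an effective
divisor that is exceptional over $\cC$. Therefore
\begin{equation}\label{eq:conics}
\ch_2(X)\cdot S=\deg\ch_2(\cK)+\tfrac12(K_{S/B}-\Theta)^2-\length(\cO_S/I).
\end{equation}

The sheaf $\cK$ is trivial on the generic fiber of $S\to B$. Choose there a
complete flag of trivial subbundles, and extend it to a filtration of $\cK$ by
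saturated subsheaves. The graded pieces have the form $I_j\otimes L_j$, where
$I_j$ is an ideal sheaf of finite colength and $L_j$ is a line bundle of degree
zero on a general fiber. By the Hodge index theorem, $L_j^2\leq0$. Hence
$$
\deg\ch_2(\cK)=\sum_j\Big(\tfrac12L_j^2-\length(\cO_S/I_j)\Big)\leq0.
$$

Since $S\to\cC$ is crepant, $K_{S/B}\cdot\Theta=0$. Moreover $\Theta^2\leq0$.
Finally, $S\to B$ has a reducible fiber, so $S$ is obtained from a
$\PP^1$-bundle by at least one blow-up, and $K_{S/B}^2<0$. Now
\eqref{eq:conics} gives $\ch_2(X)\cdot S<0$, which is a contradiction.
\end{proof}

\subsection{Extremal rays}
For conic bundles on 2-Fano manifolds, compare the next statement with
\cite{Schrack}.

\begin{cor}\label{cor:ray}
Let $D$ be an effective divisor on a weakly 2-Fano manifold $X$. Let $R$ be an
extremal ray with $D\cdot R>0$ that contains the class of no curve in
$\Supp D$. Then the contraction $\varphi:X\to Y$ of $R$ is either a smooth
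$\PP^1$-fibration, or a birational morphism whose exceptional divisor is a
scroll with rulings in $R$.
\end{cor}

\begin{proof}
A subvariety of dimension at least two in a fiber of $\varphi$ would meet
$\Supp D$ in at least a curve. So Theorem~\ref{thm:AW} applies, and we only
have to show that $\varphi$ is smooth when it is a conic bundle.

If it is not, then its discriminant is a divisor. Over a general point of this
divisor the fiber is a pair of distinct lines: otherwise $X$ would have a local
equation $x^2+t\,q(x,y,z)=0$, and would be singular where $x=t=q=0$. A pair of
distinct lines is a broken conic and a limit of smooth fibers. This contradicts
Proposition~\ref{prop:conics}.
\end{proof}

\subsection{Pairs of scrolls}

\begin{prop}\label{prop:two}
Let $G$ and $G'$ be scrolls in a weakly 2-Fano manifold $X$. If
$G\cap G'\neq\emptyset$, then $G\cap G'$ contains a ruling of $G$ or a ruling
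of $G'$.
\end{prop}

\begin{proof}
Suppose otherwise, and let $\pi:G\to W$ and $\pi':G'\to W'$ be the two
projections. Then $G\neq G'$, and $\Sigma=G\cap G'$ has pure dimension $n-2$
and is finite over both $W$ and $W'$. So each component of $\Sigma$ surjects
onto $W$ and onto $W'$. For $p\in\Sigma$, let $f_p$ be the broken conic
obtained by gluing at $p$ the two rulings through $p$.

Fix $p\in\Sigma$. We claim that every broken conic near $f_p$ is of the form
$f_q$ with $q\in\Sigma$. Indeed, one of its components is a deformation of a
ruling of $G$. It has degree $-1$ on $G$, so the deformation takes place inside
$G$, and the component is again a ruling. In the same way, the other component
is a ruling of $G'$. The node then maps to $\Sigma$.

Let $\cM$ be an irreducible component of the stack of conics that contains
$f_p$. It has dimension at least $n-1$, so by the claim its general member is
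not broken. The broken conics in $\cM$ form a divisor through $f_p$, whose
dimension is at least $n-2$. By the claim again, $f_q\in\cM$ for every $q$ in
some component of $\Sigma$. Hence the locus swept out by the members of $\cM$
contains $G\cup G'$. This locus is closed and irreducible, so it is all of $X$.
This contradicts Proposition~\ref{prop:conics}.
\end{proof}

\section{Weakly 2-Fano manifolds with a negative divisor}\label{sec:main}

We now prove Theorem~\ref{thm:main}. In view of \ref{surfaces} and \ref{split},
we assume that $X$ is weakly 2-Fano with $n\geq3$, and that $D$ is a negative
divisor on $X$.

As $D$ is effective and nonzero, there is an extremal ray $R$ with
$D\cdot R>0$. It contains the class of no curve in $\Supp D$, because $D$ has
negative degree on all such curves. We go through the two possibilities in
Corollary~\ref{cor:ray}.

\subsection{The fiber type case}

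\begin{lemma}\label{lem:fiber}
If the contraction $\varphi:X\to Y$ of $R$ is a smooth $\PP^1$-fibration, then
$X$ and $D$ are as described in Theorem~\ref{thm:main}. In particular,
$\Supp D$ is irreducible.
\end{lemma}

\begin{proof}
Set $E=\Supp D$. It is finite over $Y$, so each of its components surjects onto
$Y$. Let $B\subset Y$ be a smooth curve through a general point, and
$S=\varphi^{-1}(B)$. The effective divisor $D_{|S}$ has negative degree on each
of its own components, so all of them have negative self-intersection. A
geometrically ruled surface has at most one such curve, and that curve is a
section (\cite[V.2.20 and V.2.21]{Hartshorne}). So $E$ meets a general fiber of
$\varphi$ in one point. Hence $E\to Y$ is finite and birational, and $E$ is a
section of $\varphi$.

Identify $E$ with $Y$, and let $L$ be its conormal bundle, which is ample. By
adjunction, $-K_Y-L=-K_{X|E}$ is ample, so $Y$ is Fano. We have
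$X\cong\PP(\varphi_*\cO_X(E))$, and an exact sequence
$$
0\to\cO_Y\to\varphi_*\cO_X(E)\to L^{-1}\to0.
$$
It splits, since $H^1(Y,L)=0$ by Kodaira vanishing. Thus
$X\cong\PP_Y(\cO\oplus L)$, and the condition on $\ch_2(Y)$ follows from
\ref{split}.
\end{proof}

\subsection{The birational case}

\begin{lemma}\label{lem:enlarge}
Suppose that $R$ is spanned by the ruling $g$ of a scroll $\pi:G\to W$. Then
$G\not\subset\Supp D$, and there is a negative divisor on $X$ whose support is
$G\cup\Supp D$.
\end{lemma}

\begin{proof}
Set $m=D\cdot g>0$. No ruling of $G$ lies in $\Supp D$, which gives the first
assertion. By Corollary~\ref{cor:M},
\begin{equation}\label{eq:M}
-(D+mG)_{|G}=\pi^*M,\quad\text{with $M$ ample.}
\end{equation}

Let $C_1,\dots,C_s$ be the curves given by Lemma~\ref{lem:cone}. We claim that
\begin{equation}\label{eq:claim}
(D+mG)\cdot C_i<0\quad\text{for every } i.
\end{equation}
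Since $D\cdot C_i<0$, we may assume that $G\cdot C_i>0$. Then there is a curve
$\Gamma\subset G\cap\Supp D$ numerically proportional to $C_i$, as we now check
in the two cases of Lemma~\ref{lem:cone}(2).
\begin{itemize}
\item[(a)] The divisor $G$ meets $F$, and $\dim F\geq2$. We let $\Gamma$ be any
curve in $F\cap G$.
\item[(b)] The divisor $G$ meets the scroll $G'\subset\Supp D$ of which $C_i$
is a ruling. No ruling of $G$ lies in $G'$. So, by Proposition~\ref{prop:two},
$G$ contains a ruling $\Gamma$ of $G'$.
\end{itemize}
The curve $\Gamma$ lies in $\Supp D$, so it is not contracted by $\pi$. By
\eqref{eq:M}, $(D+mG)\cdot\Gamma<0$. This proves \eqref{eq:claim}.

Let $t>m$ be a rational number close to $m$. By \eqref{eq:claim} and
Lemma~\ref{lem:cone}(1), $-(D+tG)$ is ample on $\Supp D$. Its restriction to
$G$ is $\pi^*M-(t-m)G_{|G}$, which is ample because $M$ is ample and $-G_{|G}$
is $\pi$-ample. So a suitable multiple of $D+tG$ is a negative divisor.
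\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Set $D_0=D$. Given a negative divisor $D_k$, choose an extremal ray $R_k$ with
$D_k\cdot R_k>0$. If its contraction is birational, Lemma~\ref{lem:enlarge}
provides a negative divisor $D_{k+1}$ whose support has one more component,
namely the exceptional divisor of $R_k$.

Since $X$ has finitely many extremal rays, this process stops. So for some $k$
the contraction of $R_k$ is a smooth $\PP^1$-fibration. By
Lemma~\ref{lem:fiber}, $\Supp D_k$ is irreducible. Hence $k=0$, and the same
lemma gives the description of $X$ and $D$. \qed

\begin{cor}
A weakly 2-Fano manifold with a birational extremal contraction sending a
divisor to a point has Picard number two. The only weakly 2-Fano manifold of
dimension $n$ obtained by blowing up a point is the blow-up of $\PP^n$.
\end{cor}

\begin{proof}
The exceptional divisor $E$ is negative, so it is a section of
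$X\cong\PP_Y(\cO\oplus L)$. All of its curves are numerically proportional in
$X$, hence $\rho(Y)=1$. For the blow-up of a point,
$(Y,L)\cong(\PP^{n-1},\cO(1))$.
\end{proof}

\section{2-Fano manifolds with Picard number $\rho\geq2$}\label{sec:strict}

In this section we prove Theorem~\ref{thm:strict}. Let $X$ be a 2-Fano
manifold. By \ref{surfaces} we may assume that $n\geq3$. We know from
Theorem~\ref{thm:main} that a 2-Fano manifold has no negative divisor. By
\ref{fibrations}, only the birational case of Corollary~\ref{cor:ray} can occur
on $X$.

\subsection{Divisors whose curves are proportional}
Let $D\subset X$ be a prime divisor in which all curves are numerically
proportional. If $D$ had negative degree on them, it would be a negative
divisor. So $D_{|D}$ is nef. Choose an extremal ray $R$ with $D\cdot R>0$, and
let $\varphi$ be its contraction.

Suppose that $R$ contains the class of no curve in $D$. Then $R$ is spanned by
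the ruling $g$ of a scroll $G\neq D$, and $m=D\cdot g>0$. Some curve in $D$
meets $G$ without lying in it, so $G$ is positive on every curve in $D$. Let
$S$ be as in Lemma~\ref{lem:scroll}. Then $D$ cuts out a nonzero effective
divisor on $S$, and so the left side of \eqref{eq:one} is positive. But the
right side is negative.

Therefore $\varphi(D)$ is a point. If $\varphi$ were birational, $D$ would be
its exceptional divisor, and we would have $D\cdot R<0$. So $\varphi$ is of
fiber type, and all of its fibers meet $D$. Hence $\varphi(X)$ is a point and
$\rho(X)=1$. This proves Theorem~\ref{thm:strict}(1).

\subsection{Blow-ups}
The exceptional divisor of a blow-up with smooth center of codimension at least
three would be negative by Proposition~\ref{prop:ample}. This proves
Theorem~\ref{thm:strict}(2). In codimension two we get the following.

\begin{prop}\label{prop:codim2}
Suppose that a 2-Fano manifold $X$ is the blow-up of a smooth projective
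variety along a smooth subvariety $W$ of codimension two, with normal bundle
$N$. Then $W$ is Fano and $\det N^*$ is ample, but $N^*$ is not ample.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ruled}, $\det N^*$ has positive degree on every curve in $W$.
The restriction of $-K_X$ to the exceptional divisor is the tautological class
of $\cE=N^*\otimes\det N\otimes\cO(-K_W)$, so $\cE$ is ample. Thus
$-2K_W=c_1(\cE)+c_1(N^*)$ is ample. The cone theorem on $W$ now shows that
$\det N^*$ is ample. If $N^*$ were ample, the exceptional divisor would be
negative.
\end{proof}

We do not know whether this situation ever occurs.

\subsection{Morphisms to curves}
Suppose that $f$ is a morphism from $X$ onto a curve. By Stein factorization,
we may assume that the curve is smooth and that $f$ has connected fibers. A
general fiber $F$ has trivial normal bundle, so it is a 2-Fano manifold of
dimension $n-1\geq2$.

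Choose an extremal ray $R$ with $F\cdot R>0$. It contains the class of no curve
in $F$, so it is spanned by the ruling $g$ of a scroll $\pi:G\to W$. Set
$m=F\cdot g>0$. As $F$ is general, $\Sigma=G\cap F$ is a nonempty smooth
divisor in $F$. We will show that it is negative.

Let $\Gamma\subset\Sigma$ be a curve. It is not a ruling, so we may form the
ruled surface $S$ over the normalization of $\pi(\Gamma)$. Let
$\Gamma'\subset S$ be the curve mapping onto $\Gamma$. Since $F_{|S}^2=0$ and
$F_{|S}\cdot\Gamma'=0$, the Hodge index theorem shows that $\Gamma'$ is
numerically a positive multiple of $F_{|S}$. On the other hand, \eqref{eq:one}
gives
$$
G\cdot F\cdot S=-m\ch_2(X)\cdot S<0.
$$
Hence $G\cdot\Gamma<0$.

So the conormal bundle of $\Sigma$ in $F$ has positive degree on every curve.
By adjunction, each component of $\Sigma$ is Fano, and then this conormal
bundle is ample by the cone theorem. Thus $\Sigma$ is a negative divisor on the
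2-Fano manifold $F$, which is impossible. This proves
Theorem~\ref{thm:strict}(3). \qed

\end{document}
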